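\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof that Larsson's take-away games\\ emulate cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larsson proved that the outcomes of a family of two-heap take-away games can
be read off from one-dimensional cellular automata, among them rules 60 and
110. We give a short proof, for all parameters and all heap sizes. It rests
on one observation: in these automata a column of zeros forces the column to
its left to be a copy of it. The same argument solves the triangle placing
game and lists the winning moves.
\end{abstract}

\section{Introduction}
A cellular automaton (CA) computes each row of a diagram from the previous
row. The outcomes of an impartial game are also computed recursively. Under
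normal play, where a player without a move loses, a position is P (a win for
the previous player) if none of its options is P, and it is N (a win for the
next player) otherwise. Fink \cite{F12} and Larsson and W\"astlund \cite{LW}
designed games in which the second recursion imitates the first.

This note concerns the main theorem of Larsson \cite[Theorem~2]{L12}, which
achieves this with only two heaps, by letting each move limit the reply. It
says that a position is P exactly when a certain column of the CA shows a
$1$ followed by a prescribed number of $0$s. One of the automata covered is
rule 110, which Cook \cite{C04,C09} proved to be universal.

The proof in \cite{L12} starts with an estimate on the heap sizes. It then
checks separately that no move joins two of the claimed P-positions, and that
every other position has a move to one. The second check has two cases, one
of which traces a first offending cell back through the diagram. Larsson also
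treats a geometric form of the game in \cite[Section~3]{L12}, and an extension
with blocking in \cite[Lemma~1 and Theorem~1]{L16}. These arguments are
shorter, and have no finite heap to deal with. They keep the two checks, and
find the winning move by growing a maximal triangle of zeros.

We compare two adjacent columns instead. This shows that the claimed
P-positions obey a Pascal-type recurrence (Lemma~\ref{L:col}), which reduces
columns of every height to columns of height one. There the claim is just
the update rule. No triangles are needed, the two checks become one
equivalence, and small heaps need no separate strategy. The recurrence, and
the uniform treatment of small heaps, are the contribution of this note. The
change of coordinates, the condition on the previous row, and the winning move
down a run of zeros all appear in \cite{L12}, and the word ``safe'' is adapted
from \cite{L16}. Our proof uses no result from these papers.

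Section~\ref{S:main} contains the theorem and its entire proof.
Sections~\ref{S:tri} and~\ref{S:und} give two quick consequences.

\subsection{An example: rule 60}\label{S:60}
Take $x$ tokens and $y$ matches, and suppose that the last move took $p$
matches. A move takes at most $p$ tokens and at least one match, and the last
match may be taken only if no token is left behind. For $y\ge2$, the position
is P exactly when the $p+1$ numbers
\[
\binom{y-2}{x-p-1},\ \ldots,\ \binom{y-2}{x-1}
\]
are all odd. For instance, $(x,y,p)=(4,5,3)$ gives $1,3,3,1$ and is P. This is
the case $\gamma=\Gamma=0$ of Theorem~\ref{T:main} and Lemma~\ref{L:col} below,
with $a_i=1$ exactly for $i\ge1$. The CA is then rule 60, and
$a_u^j\equiv\binom{j-1}{u-1}\pmod 2$ for $j\ge1$.

\section{The take-away games and their automata}\label{S:main}
Fix integers $\gamma,\Gamma\ge0$ and a binary string $A=(a_i)_{i\in\mathbb Z}$.
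For $x\in\mathbb Z$ and $p\ge1$, define the \emph{window}
\[
W(x,p)=\{x-p-\Gamma,\ \ldots,\ x+\gamma\}.
\]
The automaton CA$(A,\gamma,\Gamma)$ has the bit $a_x^y$ in column $x$ and row
$y\ge0$, with time running upwards. Row $0$ is $A$. For $y\ge1$ we have
$a_x^y=0$ if and only if
\begin{equation}\label{E:rule}
a_{x-1}^{y-1}=a_x^{y-1}=0
\qquad\text{or}\qquad
a_u^{y-1}=1\ \text{ for all } u\in W(x,1).
\end{equation}

A position $(X,Y,p)$ of the game G$(A,\gamma,\Gamma)$ consists of a stack of
$X\ge0$ tokens, a heap of $Y\ge0$ matches, and the number $p\ge1$ of matches
taken in the last move. The $i$th token from the bottom is black if $a_i=1$,
and white otherwise. The player to move chooses $m$ with $1\le m\le Y$ and
does the following.
\begin{itemize}
\item[(I)] She takes $t\le X$ tokens off the top, where
$\gamma(m-1)\le t\le\gamma m+p+\Gamma$. If $X<\gamma(m-1)$, she takes $t=X$
instead.
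\item[(II)] She takes $m$ matches. The choice $m=Y$ is legal only if the top
$m$ remaining tokens (all of them, if there are fewer) are white.
\end{itemize}
The new position is $(X-t,Y-m,m)$.

A triple $(X,0,p)$ with a black token among the top $p$ records a move that
(II) forbids, so we do not count it as a position. This convention is tacit
in \cite{L12}, and is needed there too: such a triple has no option, yet it
fails the condition in the theorem.

For $x\in\mathbb Z$, $y\ge0$ and $p\ge1$, call $(x,y,p)$ \emph{safe} if
\[
a_x^y=\cdots=a_x^{y+p-1}=0
\qquad\text{and, if } y>0,\qquad a_x^{y-1}=1.
\]

\begin{thm}[Larsson]\label{T:main}
Let $(x+\gamma y,y,p)$ be a position of {\rm G}$(A,\gamma,\Gamma)$. Suppose that
\[
\text{\rm(a)}\ \ a_i=0\text{ for all }i\le0,
\qquad\text{or}\qquad
\text{\rm(b)}\ \ x\ge(\Gamma+1)y+p.
\]
Then the position is P if and only if $(x,y,p)$ is safe.
\end{thm}

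The game does not involve the bits $a_i$ with $i\le0$. So case (a) settles
every position of every game, including those with $x<0$, once these bits are
set to $0$. Positions satisfying (b) are called \emph{super-critical}.

\begin{lemma}\label{L:col}
For every $A$, and all $x\in\mathbb Z$, $y\ge0$ and $p\ge1$,
\begin{equation}\label{E:rec}
(x,y,p+1)\text{ is safe}\iff (x-1,y,p)\text{ and }(x,y,p)\text{ are safe}.
\end{equation}
Consequently $(x,y,p)$ is safe if and only if
\begin{align}
a_{x-p+1}=\cdots=a_x&=0 &&\text{when } y=0,\label{E:zero}\\
a_u^{y-1}=1\ \text{ for all } u&\in W(x,p) &&\text{when } y\ge1.\label{E:win}
\end{align}
\end{lemma}

\noindent{\bf Proof.}
Under either clause of \eqref{E:rule}, $a_x^j=0$ implies
$a_{x-1}^{j-1}=a_x^{j-1}$ for $j\ge1$. So if $(x,y,p+1)$ is safe, then column
$x-1$ agrees with column $x$ in rows $y-1,\ldots,y+p-1$ (omit row $-1$ if
$y=0$), and both triples on the right of \eqref{E:rec} are safe. Conversely,
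if both are safe, then their two zeros in row $y+p-1$ give $a_x^{y+p}=0$.
This proves \eqref{E:rec}; see Figure~\ref{F:col}.

For $p=1$, \eqref{E:zero} is the definition of safety, and \eqref{E:win} says
that a $1$ turns into a $0$ exactly under the second clause of \eqref{E:rule}.
Both follow for all $p$ by induction from \eqref{E:rec}, since
$W(x,p+1)=W(x-1,p)\cup W(x,p)$.
\hfill$\Box$

\begin{figure}[ht]
\[
\begin{array}{cc}
\cdot&0\\ \cdot&0\\ \cdot&0\\ \cdot&1
\end{array}
\qquad\Longleftrightarrow\qquad
\begin{array}{cc}
\cdot&\cdot\\ 0&0\\ 0&0\\ 1&1
\end{array}
\]
\caption{The recurrence \eqref{E:rec} for $p=2$ and $y\ge1$, in columns $x-1$
and $x$. The bottom row is row $y-1$.}\label{F:col}
\end{figure}

\medskip
\noindent{\bf Proof of Theorem~\ref{T:main}.}
Assume (a). By \eqref{E:rule}, all columns of index at most $0$ consist of
zeros. Label the position $(x+\gamma y,y,p)$ by $(x,y,p)$. Rule (I) amounts to
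choosing $u\in W(x,p)$ and taking $\gamma m+x-u$ tokens, or the whole stack if
it is smaller than that. The resulting label is
\[
(u',y-m,m),\qquad u'=\max\{u,\,-\gamma(y-m)\}.
\]
Either $u'=u$ or both are at most $0$, so this label is safe if and only if
$(u,y-m,m)$ is. By \eqref{E:zero}, rule (II) forbids exactly the unsafe labels
with no matches.

Now use induction on $y$. A position with $y=0$ is P, and it is safe by
\eqref{E:zero}. For $y\ge1$,
\begin{align*}
\text{the position is N}
&\iff (u,y-m,m)\text{ is safe for some }u\in W(x,p),\ 1\le m\le y\\
&\iff a_u^{y-1}=0\text{ for some }u\in W(x,p)\\
&\iff (x,y,p)\text{ is not safe}.
\end{align*}
The first step is the induction hypothesis. The second holds because, by
definition, $(u,y-m,m)$ is safe exactly when the run of zeros in column $u$,
read downwards from row $y-1$, has length $m$. The third is \eqref{E:win}.

Finally, assume (b). The bit $a_u^j$ depends only on the $a_i$ with
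$i\ge u-(\Gamma+1)j$. Hence the bits in \eqref{E:zero} or \eqref{E:win} depend
only on the $a_i$ with
\[
i\ge x-p+1-(\Gamma+1)y\ge1.
\]
Setting $a_i=0$ for $i\le0$ therefore changes neither these bits nor the
game, and case (a) applies.
\hfill$\Box$

\medskip
The proof also lists the winning moves.

\begin{cor}\label{C:moves}
Consider a super-critical position $(x+\gamma y,y,p)$ with $y\ge1$, and let
$u\in W(x,p)$. There is exactly one winning move with $\gamma m-t=u-x$ if
$a_u^{y-1}=0$, and there is none if $a_u^{y-1}=1$.
\end{cor}

\noindent{\bf Proof.}
As just shown, we may assume (a) without changing $a_u^{y-1}$. The stack has at
least $\gamma y+p+\Gamma$ tokens, so a move given by $u$ and $m$ takes exactly
$\gamma m+x-u$ of them. It wins if and only if $m$ is the length of the run of
zeros in column $u$ downwards from row $y-1$.
\hfill$\Box$

\section{The triangle placing game}\label{S:tri}
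In the geometric form of the game, a position $(x,y,p)$ is the triangle
\[
\{(x-i,\,y+j): i,j\ge0,\ i+j<p\},
\]
where $x\in\mathbb Z$, $y\ge0$ and $p\ge1$. (We count the height in cells, as
in \cite{L16}; the parameter $h$ of \cite{L12} is $p-1$.) Its \emph{support}
is $W(x,p)\times\{y-1\}$. No triangle may cover a $1$ of row $0$. A move
replaces the triangle by one whose top cell lies in the support, that is, by
$(u,y-m,m)$ with $u\in W(x,p)$ and $1\le m\le y$.

\begin{thm}[Larsson]
For every $A$, a position of the triangle placing game is P if and only if it
covers only $0$s of {\rm CA}$(A,\gamma,\Gamma)$ and, when $y>0$, its support
covers only $1$s.
\end{thm}

\noindent{\bf Proof.}
By \eqref{E:zero}, the forbidden triangles are the unsafe triples with $y=0$.
So the induction in the proof of Theorem~\ref{T:main} applies word for word,
and the P-positions are the safe triples. If $(x,y,p)$ is safe, then by
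\eqref{E:rec} so is $(x-i,y,p-i)$ for $0\le i<p$. Thus every column of the
triangle is zero, and \eqref{E:win} gives the claim about the support.
Conversely, the stated condition includes the definition of safety.
\hfill$\Box$

\section{Rule 110 and undecidability}\label{S:und}
For $\gamma=1$ and $\Gamma=0$, the rule \eqref{E:rule} is rule 110 with left
and right exchanged. Given finite binary words $L,C,R$, with $L$ and $R$
nonempty, write $\underline LC\underline R$ for the string
$\cdots LLCRR\cdots$. The following result is used in this section only.

\begin{thm}[Cook \cite{C04,C09}]\label{T:cook}
No algorithm decides, given $L$, $C$, $R$ and a finite binary word $w$, whether
$w$ occurs in some row of rule 110 started from $\underline LC\underline R$.
\end{thm}

Larsson \cite[Section~4]{L12} transfers this to questions about periodic
outcomes and optimal lines of play. Corollary~\ref{C:moves} gives a variant
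with an immediate proof. Define the \emph{signature} of a super-critical
position with at least one match to be the word $b_{-p-\Gamma}\cdots b_\gamma$,
where $b_s=0$ if some winning move has $\gamma m-t=s$, and $b_s=1$ otherwise.

\begin{cor}
No algorithm decides, given $L$, $C$, $R$ and $w$, whether $w$ occurs in the
signature of some position of some game {\rm G}$(A,1,0)$ with $A$ a translate
of $\underline LC\underline R$.
\end{cor}

\noindent{\bf Proof.}
By Corollary~\ref{C:moves}, the signature is the part of row $y-1$ in the
window $W(x,p)$. Conversely, any finite block of any row lies in such a
window: choose $y$ and a large enough $p$, then $x\ge y+p$, and then translate
$A$. So $w$ occurs in a signature if and only if it occurs in the CA. Apply
Theorem~\ref{T:cook}, with all words reversed.
\hfill$\Box$

\section{Conclusion}
The recurrence \eqref{E:rec} needs only two properties of the automaton: a $0$
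in cell $(x,y)$ forces the cells $(x-1,y-1)$ and $(x,y-1)$ to be equal, and if
both of these are $0$ then so is $(x,y)$. The parameters $\gamma$ and $\Gamma$
play no part in it. They enter through the case $p=1$, which says when a new
run of zeros begins. The first property can fail for the automata of
\cite{L16} with a positive blocking number, and we make no claim about those.

\end{document}
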